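# Ultracold bosons scattering off a repulsive barrier: a many-body collision map for the dimensional crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the repeated scattering of $N$ interacting bosons off a barrier in an elongated harmonic trap from the three-dimensional Schrödinger equation. For large displacements and a fixed number of open transverse channels, the many-body state is proven to converge in norm to the iterates of an explicit collision map. Neither the barrier nor the effective interaction has to be weak. Both mechanisms of coherence loss known from simulations follow from this map. Coherence between inner and outer density fragments vanishes by a selection rule. The resonances in the aspect ratio have a Fabry–Pérot shape, are shifted away from the integers, and also occur at fractional values. With one open channel, interactions never accelerate the initial decay of the center-of-mass motion. For strong repulsion, an even number of atoms revives completely after every trap period, whereas the center of mass of an odd number moves as in an ideal gas.

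## I. INTRODUCTION

A cloud displaced in a harmonic trap oscillates without changing its shape. An obstacle in the trap damps this motion [1,2], and a narrow one splits and recombines the cloud as in an interferometer [3,4]. The contrast of such a device is limited by correlations between the atoms and by the excitation of transverse modes.

Bolsinger, Krönke and Schmelcher [5] simulated both effects for up to five bosons. At small aspect ratios they found a loss of coherence between the inner and outer parts of the cloud, enhanced at integer ratios. At large ones, particle correlations destroy the coherence between the left and right fragments and slow down the decay of the center-of-mass (CM) motion. Their analytical models are a mean-field two-mode ansatz for weak barriers and an interference argument for two collisions of one atom.

Other analyses cover parts of the problem. In one dimension, there are results for one collision of a fast mean-field soliton [6], elastic scattering of a quantum soliton [7], two atoms [4], and small displacements [8]. The reduction from three dimensions to the Lieb–Liniger model is proven for low-lying eigenstates [9]. We know of no controlled theory that includes open transverse channels, particle correlations and repeated collisions together.

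The present work gives such a theory, for any fixed particle number, barrier height and repulsive one-dimensional coupling. It explains the findings of Ref. [5], refines its resonance condition and predicts new effects.

Section II defines the model and states the main theorem. We then apply it in three steps: to interacting bosons with one open channel (Sec. III), to one atom with several channels (Sec. IV), and to the general case (Sec. V). Section VI concludes. The theorem is proven in Appendices A–D.

## II. SET-UP AND HAMILTONIAN

### A. Model and scaling

In longitudinal oscillator units, the Hamiltonian of Ref. [5] is

$$H=H_0+\sum_iV(\mathbf r_i)+\sum_{i<j}W(\mathbf r_i-\mathbf r_j),\qquad H_0=\sum_i\Big[\tfrac12\big(-\nabla_i^2+\eta^2r_{\perp i}^2+z_i^2\big)-\eta\Big].$$

Here $\eta$ is the aspect ratio, and we have subtracted the transverse zero-point energy. Let $H'$ be $H$ without the barrier $V$. The initial state $\Psi(0)$ is the ground state of $H'$, shifted by $b$ along $z$. We set

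$$\eta=\nu b^2,\qquad V=b^2v_0\,e^{-b^2r^2/s^2},\qquad W=b\,w_0\,e^{-b^2r^2/a^2},\tag{1}$$

and let $b\to\infty$ with $N$, $\nu,s,a>0$ and $v_0,w_0\ge0$ fixed. We exclude channel thresholds by assuming $1/(4\nu)\notin\mathbb Z$.

In this limit the barrier height and the transverse gap remain comparable to the kinetic energy. The ratio of the interaction range to the transverse oscillator length is $a\sqrt\nu$, which may be chosen arbitrarily small. The five-atom simulations in three dimensions of Ref. [5] have $b=3$, $v_0=1$, $s=0.6$ and $1/6\le\nu\le8/9$.

Write $b\mathbf r=(X,Z)$ with $X\in\mathbb R^2$. Let $\chi_\alpha(X)$ be the eigenfunctions of $(-\nabla_X^2+\nu^2X^2)/2-\nu$, with eigenvalues $\nu n_\alpha$. A *channel* $c=(p,\alpha)$ consists of a transverse state and a momentum

$$p=\pm p_j,\qquad p_j=\sqrt{1-4\nu j},\qquad j\in\mathbb Z,\quad 4\nu j<1.$$

Its energy in units of $b^2$ is $e_c=p^2/2+\nu n_\alpha$.

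Let $\mathcal F$ be the space of square-integrable profiles $F(c_1,\xi_1;\dots;c_N,\xi_N)$, $\xi_i\in\mathbb R$, that vanish unless

$$\sum_ie_{c_i}=N/2.\tag{2}$$

Only finitely many lists of channels satisfy (2). A profile is placed on classical trajectories by applying to each atom

$$I_t:\ |c\rangle f(\xi)\mapsto b\chi_\alpha(b\mathbf r_\perp)\,e^{ibp\cos t\,(z-\frac12bp\sin t)}f(z-bp\sin t).$$

In particular, $I=I_{\pi/2}$ places a packet at rest at its turning point $z=bp$.

### B. Collision map

The first ingredient is the scattering matrix of the waveguide operator

$$\tilde H=\tfrac12(-\nabla_X^2-\partial_Z^2+\nu^2X^2)-\nu+v,\qquad v=v_0e^{-(X^2+Z^2)/s^2}.$$

An incoming wave $e^{ipZ}\chi_\alpha$ produces outgoing waves $S_{c'c}|p/p'|^{1/2}e^{ip'Z}\chi_{\alpha'}$. The matrix $S$ is unitary (Appendix C) and conserves $e_c$ and the axial angular momentum. It changes $n_\alpha$ by even numbers only, so $p'$ is again an allowed momentum. On profiles we define the unitary operator

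$$\mathcal S=\sum_{c,c'}S_{c'c}|c'\rangle\langle c|\otimes D_{p'/p},\qquad D_\lambda f(\xi)=|\lambda|^{-1/2}f(\xi/\lambda).$$

The second ingredient is a multicomponent gas with contact interactions, defined by its quadratic form:

$$K=\sum_i(h_i+\eta n_i)+\sum_{i<j}\delta_{p_ip_j}\,\bar u_{ij}\,\delta(\xi_i-\xi_j),\qquad h=\tfrac12(-\partial_\xi^2+\xi^2).\tag{3}$$

Here $\bar u_{ij}$ is the part of $u_{ij}=\sqrt\pi\,w_0a\,e^{-|X_i-X_j|^2/a^2}$ that conserves $n_i+n_j$. In the transverse ground state it equals

$$g=\sqrt\pi\,w_0\,\nu a^3/(2+\nu a^2).$$

Let $\Phi_0$ be the ground state of $\sum_ih_i+g\sum_{i<j}\delta(\xi_i-\xi_j)$, which is symmetric and even. Put $F_0=|1,0\rangle^{\otimes N}\Phi_0$, and let $Q$ reverse all $p_i$.

**Theorem.** *Define*

$$\mathcal U=e^{-i\pi K/2}\,\mathcal S^{\otimes N}\,e^{-i\pi K/2}\,Q.\tag{4}$$

*For every fixed number $k$ of collisions, and a suitable global phase of $\Psi(0)$,*

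$$\big\|\Psi(k\pi)-I\,\mathcal U^kF_0\big\|\to0\qquad(b\to\infty).\tag{5}$$

*For $w_0=0$ the error is at most $Ckb^{-1/4}$, with $C$ independent of $k$.*

The map retains $\eta$ only in the phases generated by $\eta\sum_in_i$. Equation (5) gives the reduced density matrices in trace norm, and hence their eigenvalues, the natural populations. Energy conservation bounds $\langle z_1^2\rangle$ by $Cb^2$, so (5) also gives the CM amplitude

$$\zeta_k=(-1)^k\langle z_1\rangle(k\pi)/b.$$

All formulas below refer to the map. At fixed $k$ they hold for $H$ up to terms that vanish as $b\to\infty$.

## III. FEW BOSONS WITH ONE OPEN CHANNEL

### A. Dimensional reduction

For $\nu>1/4$ the atoms stay in $\chi_0$, with $p=\pm1$. We regard $p$ as a spin $\sigma_z$, with total spin $\mathbf J$. By reflection symmetry, $S=e^{-i\vartheta\sigma_x}$ up to a phase. Here $|\vartheta|\le\pi/2$, and $\sin^2\vartheta$ is the reflection probability.

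The operator $Q$ commutes with $K$ and $\mathcal S^{\otimes N}$, and only supplies the sign $(-1)^k$. The substitution $\xi_i\to p_i\xi_i$ removes the dilations and leaves $K$ unchanged. Up to a phase, the state after $k\ge1$ collisions is therefore

$$e^{-i\pi K/2}\,\mathcal R\,\big(e^{-i\pi K}\mathcal R\big)^{k-1}|{\uparrow\cdots\uparrow}\rangle\,\Phi_0,\qquad\mathcal R=e^{-2i\vartheta J_x},\tag{6}$$

and $\zeta_k=\langle\sigma_z\rangle$. Only atoms of equal spin interact.

### B. Quantum dynamics

For every $N$ and $g$,

$$\zeta_k\ge\cos2k\vartheta\qquad\text{as long as }2k|\vartheta|\le\pi,\tag{7}$$

with equality for $g=0$. To prove this, write the spin-up probability of atom 1 as $\cos^2\gamma_k$, with $0\le\gamma_k\le\pi/2$. Neither $K$ nor the rotations of the other spins change it. For the rotation of spin 1, the triangle inequality gives

$$\sin\gamma_{k+1}\le\sin\gamma_k\cos\vartheta+\cos\gamma_k|\sin\vartheta|=\sin(\gamma_k+|\vartheta|).$$

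By induction $\gamma_k\le k|\vartheta|$, and $\zeta_k=\cos2\gamma_k$ yields (7).

Thus interactions cannot accelerate the initial CM decay, which is the trend seen in Ref. [5]. The ideal law $\cos2k\vartheta$ is the two-mode law of that work, now valid at any barrier height.

The number of pairs with equal spin is $\mathcal N=J_z^2+N(N-2)/4$. In three cases, we will show that for every symmetric spin state $|\sigma\rangle$,

$$e^{-i\pi K}|\sigma\rangle\Phi_0=(-i)^N\big(e^{-i\kappa\mathcal N}|\sigma\rangle\big)\Phi_0.\tag{8}$$

The spin then evolves under $\mathcal Re^{-i\kappa J_z^2}$. This is the kicked top [10], known for cold atoms from externally driven double wells [11]. Here it arises in a static trap. We use repeatedly that $e^{-i\pi h}$ is $-i$ times the reflection of $\xi$.

#### Weak interactions

Let $\Phi_{\rm G}$ be the Gaussian ground state at $g=0$. For a fixed spin configuration, analytic perturbation theory gives the ground state of $K$ as $\Phi_{\rm G}+g\Phi_1+O(g^2)$, with $\Phi_1$ even. Its energy is

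$$E=N/2+g\mathcal N/\sqrt{2\pi}+O(g^2).$$

Consequently,

$$(e^{-i\pi K}-e^{-i\pi E})\Phi_{\rm G}=-g\,(e^{-i\pi K}-e^{-i\pi E})\Phi_1+O(g^2)=O(g^2).$$

The last step uses (A1) of Appendix A and the fact that free evolution multiplies $\Phi_1$ by $(-i)^N$. Hence (8) holds for $\Phi_{\rm G}$ with $\kappa=g\sqrt{\pi/2}$, up to $O(g^2)$. Since $\Phi_0-\Phi_{\rm G}=O(g)$, the total error after $k$ collisions is $O(g+kg^2)$.

Now fix $0<|\vartheta|<\pi/2$. The operator $J_z^2$ equals $(\mathbf J^2-J_x^2)/2$ plus terms that change $J_x$ by $\pm2$. These terms acquire the factors $e^{\pm4i\vartheta}\ne1$ under $\mathcal R$. A unitary transformation $1+O(\kappa)$ therefore removes them, up to $O(\kappa^2)$ per step.

What remains is $\mathcal R^ke^{ik\kappa J_x^2/2}$, which is one-axis twisting [12]. In the $\sigma_x$ basis, each other atom multiplies the coherence of atom 1 by $\cos(k\kappa/2)$. At $t=k\pi$, the CM amplitude and the two leading natural populations are

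$$\zeta_k=\mathcal C(t)\cos2k\vartheta,\qquad\lambda_{1,2}=\frac{1\pm|\mathcal C(t)|}{2},\qquad\mathcal C(t)=\cos^{N-1}\!\Big(\frac{gt}{\sqrt{8\pi}}\Big).\tag{9}$$

The error $O(g+kg^2)$ is still small at $k\sim1/g$, where the fragmentation is complete. Equation (9) is the left–right mechanism of Ref. [5] in closed form.

#### Two atoms at any interaction strength

For equal spins, $\Phi_0$ is an eigenstate of $K$, with energy $1+\Delta$. The shift $\Delta\in[0,1)$ is given by the formula of Busch et al. [13],

$$g=-2\sqrt2\;\Gamma\big(\tfrac{1-\Delta}2\big)\big/\Gamma\big(-\tfrac\Delta2\big).$$

For opposite spins the motion is free, and the even function $\Phi_0$ is multiplied by $-1$. Thus (8) is exact, with $\kappa=\pi\Delta$. For example,

$$\zeta_2=\cos^22\vartheta-\sin^22\vartheta\,\cos\pi\Delta.$$

For $\vartheta=\pi/4$ and $\Delta=1/2$, two collisions produce a NOON state. Such states were found in this geometry in Ref. [4]. In our limit the coupling required is $g=\Gamma(1/4)/[\sqrt2\,\Gamma(3/4)]$.

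#### Strong interactions

Let $g\to\infty$ after $b\to\infty$. By monotone convergence of forms, $e^{-i\pi K}$ converges strongly to the propagator with hard cores between equal spins. The states $\Phi_0$ have bounded energy and so lie in a compact set, on which this convergence is uniform.

Within each spin component, Girardeau's mapping [14] applies. One multiplies by $\prod\operatorname{sgn}(\xi_i-\xi_j)$, taken over the equal-spin pairs, evolves freely, and multiplies again. The reflection produced by the free evolution changes this product by $(-1)^{\mathcal N}$. Hence (8) holds for every $N$, with $\kappa=\pi$.

For odd $N$, the factor $e^{-i\pi J_z^2}$ is a constant. For even $N$ it equals $e^{-i\pi J_z}$, and $\mathcal Re^{-i\pi J_z}\mathcal R=e^{-i\pi J_z}$. It follows that

$$\zeta_k=\begin{cases}\cos2k\vartheta,&N\text{ odd},\\ \cos2\vartheta,&N\text{ even},\ k\text{ odd},\\ 1,&N\text{ even},\ k\text{ even}.\end{cases}\tag{10}$$

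For even $N$, the entire three-dimensional state returns after each trap period, whatever the barrier height.

Recurrences of the abstract kicked top at such twists are known [15]. The effect (10) differs from the parity-dependent frequency shift at small displacements [8]. It also requires that counter-propagating atoms penetrate each other, so it is absent in a gas that is impenetrable at all velocities.

## IV. ONE ATOM IN THREE DIMENSIONS

A single atom reaches the radial states $\chi_j=\sqrt{\nu/\pi}\,L_j(\nu X^2)e^{-\nu X^2/2}$, which have $n=2j$ and momenta $\pm p_j$. Here $0\le j<M=\lceil1/4\nu\rceil$.

At each collision, the profile in channel $j$ is the Gaussian ground state of $h$, dilated by $p_j$. It is even, so a flight of duration $\pi$ multiplies it by $-ie^{-2\pi i\eta j}$. Define the $M\times M$ unitary matrices

$$S^\pm_{j'j}=S_{(p_{j'},j'),(p_j,j)}\pm S_{(-p_{j'},j'),(p_j,j)},\qquad\Lambda=\operatorname{diag}(e^{-2\pi i\eta j}),$$

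and the vectors $A^\pm=(S^\pm\Lambda)^k|0\rangle$. Up to a $j$-dependent phase, the amplitudes at $z=\pm(-1)^kbp_j$ are $(A_j^+\pm A_j^-)/2$. Therefore

$$P_j=\tfrac12\big(|A_j^+|^2+|A_j^-|^2\big),\qquad\zeta_k=\sum_jp_j\operatorname{Re}\big(\overline{A_j^+}A_j^-\big),\tag{11}$$

where $P_j$ is the weight of the *shell* $z=\pm bp_j$. Each shell carries its own transverse state. The $P_j$ are thus exactly the natural populations of the longitudinal density matrix.

For $1/8<\nu<1/4$ there are two channels. Put $\mu_\pm=|S^\pm_{10}|$ and $2\phi_\pm=\arg S^\pm_{00}-\arg S^\pm_{11}$. Up to a phase, $S^\pm\Lambda$ is an $SU(2)$ matrix with half-trace

$$\cos\Omega_\pm=(1-\mu_\pm^2)^{1/2}\cos(\pi\eta+\phi_\pm).$$

The off-diagonal entries of its $k$th power have modulus $\mu_\pm|\sin k\Omega_\pm/\sin\Omega_\pm|$. Hence

$$P_1=\frac12\sum_\pm\frac{\mu_\pm^2\,\sin^2k\Omega_\pm}{\mu_\pm^2+(1-\mu_\pm^2)\sin^2(\pi\eta+\phi_\pm)}.\tag{12}$$

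This sums the interference of successive collisions, proposed in Ref. [5], to all orders. Averaged over $k$, it gives two Fabry–Pérot lines per unit interval of $\eta$. For $\mu_\pm\neq0$, each has height $1/4$ and is centered at an integer minus $\phi_\pm/\pi$.

For weak barriers, $S^\pm=1-iv_0B^\pm+O(v_0^2)$, with

$$B^\pm_{j'j}=\frac{\sqrt\pi\,s}{\sqrt{p_jp_{j'}}}\Big[e^{-s^2(p_j-p_{j'})^2/4}\pm e^{-s^2(p_j+p_{j'})^2/4}\Big]\int_0^\infty L_{j'}(x)L_j(x)\,e^{-x/\beta}dx.$$

Here $\beta=\nu s^2/(1+\nu s^2)$, and for $j'=0$ the integral is $\beta(1-\beta)^j>0$. To first order, $\mu_\pm=v_0B^\pm_{10}$ and $\phi_\pm=v_0(B^\pm_{11}-B^\pm_{00})/2$. The shift from the integer is therefore of the same order as the line width, however weak the barrier.

More channels give more resonances. Fix the fractional part of $\eta$ and let $v_0\to0$.

- If $j\eta\notin\mathbb Z$ for all $0<j<M$, the eigenvalue 1 of $\Lambda$ is simple. Then $|0\rangle$ is within $O(v_0)$ of an eigenvector of $S^\pm\Lambda$, and $1-P_0=O(v_0^2)$ for all $k$.
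- If $j\eta\in\mathbb Z$ for some $0<j<M$, the averaging used for (9) gives $(S^\pm\Lambda)^k=\Lambda^ke^{-ikv_0\bar B^\pm}+O(v_0+kv_0^2)$. Here $\bar B^\pm$ is the part of $B^\pm$ that commutes with $\Lambda$. Since $\bar B^+_{j0}>0$, a fraction of order one is transferred after $k\sim1/v_0$ collisions.

Weak-barrier resonances thus occur exactly at the rationals with denominator less than $M$. In particular, half-integer ratios, which preserve coherence best in Ref. [5], become resonant once $\nu<1/8$.

## V. FEW BOSONS IN THREE DIMENSIONS

We now allow any $N$, $w_0$ and number of channels. For the profile $F=\mathcal U^kF_0$, the longitudinal density matrix has the blocks

$$\rho_{pp'}(\xi,\xi')=\sum_\alpha\sum_{c_2\dots c_N}\int F(p,\alpha,\xi;\dots)\,\overline{F(p',\alpha,\xi';\dots)}\;d\xi_2\cdots d\xi_N.$$

Both factors obey (2) with the same $\alpha,c_2,\dots,c_N$. This forces $p^2=p'^2$, and so

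$$\rho=\bigoplus_jP_j\,\rho_j,\qquad\operatorname{tr}\rho_j=1.\tag{13}$$

There is no longitudinal coherence between different shells, at any interaction strength and after any number of collisions. This selection rule is the inner–outer mechanism of Ref. [5].

Equation (13) also separates the two mechanisms. Transverse excitation spreads the weights $P_j$. Interactions make the blocks $\rho_j$ mixed, whereas these are pure for $w_0=0$.

Since $F_0$ is an eigenstate of $K$, the weights after the first collision are $\sum_\pm|S_{(\pm p_j,j),(1,0)}|^2$, independently of $N$ and $w_0$. They are analytic in $v_0$ and nonzero in the Born approximation. Thus the inner–outer mechanism is present for $\eta<b^2/4$, except at a discrete set of barrier heights, and absent for $\eta>b^2/4$. At finite $b$, the energy spread of the packet blurs this threshold.

Together, interactions and open channels allow a process that neither permits alone: atoms can travel *beyond* their release point. Take $N=2$ and $1/8<\nu<1/4$. The process has three steps.

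1. The first collision puts both atoms into $(p_1,\chi_1)$, or both into $(-p_1,\chi_1)$, with an amplitude of order $v_0^2$.

2. During the flight, $\bar u$ converts $\chi_1\chi_1$ into $\chi_2\chi_0$. Indeed, with $x=q^2/4\nu$,
$$\langle\chi_0|e^{iq\cdot X}|\chi_1\rangle=xe^{-x},\qquad\langle\chi_2|e^{iq\cdot X}|\chi_1\rangle=\tfrac12x(2-x)^2e^{-x}.$$
Since $u$ has a positive Fourier transform, $\langle\chi_2\chi_0|u|\chi_1\chi_1\rangle>0$. The longitudinal part of the first-order amplitude is also nonzero. In the interaction picture, its overlap with the initial profile is $\int_0^\pi\langle\delta(\xi_1-\xi_2)\rangle\,dt>0$.

3. The second collision takes $(\pm p_1,\chi_2)$ to $(\pm p_{-1},\chi_0)$, with a nonzero Born amplitude of order $v_0$.

The barrier conserves each $e_c$, so no other route leads to this shell in two collisions. The two signs in step 1 leave the other atom in orthogonal states and cannot cancel. For small $v_0$ and $w_0$, an atom is therefore found at

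$$|z|=b\sqrt{1+4\nu}>b$$

at $t=2\pi$, with a positive probability of order $w_0^2v_0^6$. This probability does not vanish as $b\to\infty$.

## VI. CONCLUSIONS

We have reduced the three-dimensional many-body problem to the map (4), which involves only a one-atom scattering matrix and a one-dimensional contact gas. The two mechanisms of coherence loss become the selection rule (13) and, for weak coupling, the fragmentation law (9). The map also yields the bound (7), shifted and fractional resonances, the even–odd effect (10), and motion beyond the release point.

The result is asymptotic, with $N$ and $k$ fixed. We obtain no convergence rate in the interacting case and do not claim quantitative accuracy at $b=3$. In the scaling (1), the scattering length is small compared with the transverse length, so confinement-induced resonances are not covered.

## APPENDIX A: UNIFORM CONTROL OF THE INTERACTION

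Since $\|W\|$ grows like $b$, we need bounds that involve only its longitudinal integral. The method is Kato smoothing [16], with a dyadic decomposition as in Ref. [17].

Let $\mathcal H$ be a Hilbert space. On $L^2(\mathbb R^N;\mathcal H)$, let $U_0$ be generated by $\sum_ih(z_i)$ plus any self-adjoint operator on $\mathcal H$. Let $U_W$ include in addition $\sum_{i<j}W_{ij}(z_i-z_j)$, where the $W_{ij}(y)$ are uniformly bounded self-adjoint operators on $\mathcal H$. Put $\|W\|_1=\sum_{i<j}\int\|W_{ij}(y)\|\,dy$.

**Lemma 1.** *For $|t|\le\pi$,*

$$\|U_W(t)-U_0(t)\|\le C\|W\|_1|t|^{1/2},\tag{A1}$$

*and the first-order Dyson term gives $U_W-U_0$ up to $C\|W\|_1^2$. If $\int W_{ij}\,dy=\int W'_{ij}\,dy$ for all pairs, then*

$$\|U_W(t)-U_{W'}(t)\|\le C\sum_{i<j}\int|y|^{1/2}\|W_{ij}(y)-W'_{ij}(y)\|\,dy.\tag{A2}$$

*The constant depends only on $N$ and an upper bound for $\|W\|_1$ and $\|W'\|_1$.*

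*Proof.* Let $\Gamma_{ij}(y)$ be the restriction to $z_i-z_j=y$. The relative coordinate separates, so $\Gamma_{ij}(y)U_0(t)\Gamma_{ij}(y')^*$ is a unitary operator times the Mehler kernel

$$k_t(y,y')=(4\pi i\sin t)^{-1/2}\exp\frac{i[(y^2+y'^2)\cos t-2yy']}{4\sin t}.$$

For $|t|\le1$ we have $|k_t|\le C|t|^{-1/2}$ and

$$|k_t(y,y)-2k_t(y,0)+k_t(0,0)|\le C|t|^{-1/2}\min(1,y^2/|t|).$$

The $TT^*$ argument and Young's inequality give, on a time interval of length $\ell\le1$ and for $\|\psi\|=1$,

$$\|\Gamma_{ij}(y)U_0\psi\|_{L^2_t}\le C\ell^{1/4},\qquad\|[\Gamma_{ij}(y)-\Gamma_{ij}(0)]U_0\psi\|_{L_t^2}\le C|y|^{1/2}.\tag{A3}$$

Next consider, for any two pairs, the retarded operator

$$f\mapsto\int_0^t\Gamma_{ij}(y)\,U_0(t-t')\,\Gamma_{i'j'}(y')^*f(t')\,dt'.$$

Split the triangle $0<t'<t<\ell$ into dyadic squares of side $\ell2^{-m}$, $m\ge1$. On each square the operator factorizes, and (A3) bounds it by $C(\ell2^{-m})^{1/2}$. Squares of equal size have disjoint projections on both axes, so their sum obeys the same bound. Summing over $m$ gives $C\ell^{1/2}$. With $\Gamma_{ij}(y)-\Gamma_{ij}(0)$ on the left, the same argument gives $C|y|^{1/2}\ell^{1/4}$.

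Let $Y$ be the supremum of $\|\Gamma_{ij}(y)U_W\psi\|_{L^2_t}$ over pairs and $y$. It is finite because $W$ is bounded. Duhamel's formula gives

$$Y\le C\ell^{1/4}+C\|W\|_1\ell^{1/2}Y.$$

For small $\ell$ the last term can be absorbed. Both bounds (A3) then hold for $U_W$, and $\|\Gamma_{ij}(y)(U_W-U_0)\psi\|_{L^2_t}\le C\|W\|_1$. Finitely many such intervals cover $[-\pi,\pi]$.

Finally, $\langle\varphi,(U_W(t)-U_{W'}(t))\psi\rangle$ equals

$$-i\sum_{i<j}\int_0^t\!dt'\!\int\!dy\,\big\langle\Gamma_{ij}(y)U_{W'}(t'-t)\varphi,\,(W_{ij}-W'_{ij})(y)\,\Gamma_{ij}(y)U_W(t')\psi\big\rangle.$$

Setting $W'=0$ gives (A1) and the statement on the Dyson term. For (A2), subtract the same expression with both restrictions taken at $y=0$, which vanishes by assumption. ∎

Let $K^\epsilon$ be (3) with $\delta$ replaced by a normalized Gaussian $\delta_\epsilon$ of width $\epsilon$. The Sobolev inequality gives

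$$|\langle F,(\delta_\epsilon-\delta)F\rangle|\le C\epsilon^{1/2}\|F\|_{H^1}^2.\tag{A4}$$

Hence $K^\epsilon\to K$ in the resolvent sense (see also Ref. [18]). Lemma 1 therefore extends to $K$, and $\|e^{-itK^\epsilon}-e^{-itK}\|\le C\epsilon^{1/2}$.

## APPENDIX B: FLIGHT IN CO-MOVING FRAMES

Let $\hat n=\sum_in_i$ and $K_0=\sum_ih_i+\eta\hat n$. Without barrier and interaction, $e^{-itH_0}I_0=I_te^{-itK_0}$ holds exactly. We write $\Psi'_F(t)=e^{-itH'}I_0F$.

**Lemma 2.** *For $F\in\mathcal F$ and $|t|\le\pi/2$, we have $\|\Psi'_F(t)-I_te^{-itK}F\|\to0$.*

*Proof.* By linearity, fix all $p_i$. Apply Lemma 1 with the transverse variables $X_i$ in $\mathcal H$. Then $\|W\|_1$ is independent of $b$, and $\int W_{ij}\,dy=u_{ij}$. We may thus replace $W_{ij}$ by $\delta_\epsilon u_{ij}$ and $K$ by $K^\epsilon$, at the cost $C(\epsilon^{1/2}+b^{-1/2})$.

After removing the free evolution, the generator is

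$$\mathcal L_b(t)=e^{itK_0}\sum_{i<j}\delta_\epsilon\big(\xi_i-\xi_j+b(p_i-p_j)\sin t\big)\,u_{ij}\,e^{-itK_0}.$$

It is bounded uniformly in $b$. Let $\mathcal L(t)$ be the corresponding generator for $K^\epsilon$, and $F(t)$ its solution. Both are independent of $b$. We claim that

$$y_b(t)=\int_0^t(\mathcal L_b-\mathcal L)F(t')\,dt'\to0.$$

The terms with $p_i\ne p_j$ tend to zero at each $t'\ne0$, so dominated convergence applies. The remaining terms change $\hat n$ by some $m\neq0$ and carry the phase $e^{i\eta mt'}$. Their expansion in $m$ converges in norm, and each vanishes by the Riemann–Lebesgue lemma.

Duhamel's formula and an integration by parts bound the error by $\|y_b(t)\|+C\int_{-\pi/2}^{\pi/2}\|y_b\|\,dt'$. Now let $b\to\infty$ and then $\epsilon\to0$. ∎

As in Ref. [6], we separate a short collision interval $|t|\le\tau$ from the flight. We choose $\tau=b^{-3/4}$.

**Lemma 3.** *For Schwartz profiles $F$, we have $\|e^{\mp i(\pi/2-\tau)H}\Psi'_F(\pm\tau)-\Psi'_F(\pm\pi/2)\|\to0$.*

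*Proof.* Let $p_*>0$ be the smallest $p_j$. Let $m(t)$ be the norm of $\Psi'_F(t)$ on the set where some $|z_i|\le\frac34p_*b|\sin t|$. By (A1) and Chebyshev's inequality for the free evolution,

$$m(t)\le C|t|^{1/2}+C/(b|t|)\le C|t|^{1/3}\qquad(\tau\le|t|\le\pi/2).$$

By Lemma 2, $m(t)\to0$ at each fixed $t\ne0$.

Choose a smooth $\theta(x)$ that is 0 for $|x|\le p_*/4$ and 1 for $|x|\ge p_*/2$. Put $\Theta=\prod_i\theta(z_i/b\sin t)$. Then

$$(i\partial_t-H)\Theta\Psi'_F=\Big[i\partial_t\Theta+\sum_i\big(\partial_{z_i}\Theta\,\partial_{z_i}+\tfrac12\partial_{z_i}^2\Theta-V(\mathbf r_i)\Theta\big)\Big]\Psi'_F.$$

The barrier term is smaller than any power of $1/b$. Moreover, $|\partial_t\Theta|+|\partial_{z_i}^2\Theta|\le C/|t|$ and $|\partial_{z_i}\Theta|\le C/(b|t|)$.

Conservation of $\|H'\Psi'_F\|$, together with $\|W\|=O(b)$, gives $\|\partial_{z_i}^2\Psi'_F\|\le Cb^2$. Integrating by parts with a slightly wider cutoff bounds the norm of $\partial_{z_i}\Psi'_F$ on the support of $\partial_{z_i}\Theta$ by $Cb\,m^{1/2}$.

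Apart from the barrier term, the residual is thus at most $Cm^{1/2}/|t|\le C|t|^{-5/6}$. Its time integral vanishes by dominated convergence. At the endpoints, $\|(1-\Theta)\Psi'_F\|\le m\to0$. ∎

## APPENDIX C: A SINGLE COLLISION

*Scattering states.* Fix $c=(p,\alpha)$ and work in the sector with the transverse parity of $\chi_\alpha$. There $e=e_c$ is not a threshold, because $1/(4\nu)\notin\mathbb Z$. The outgoing Green function is

$$\mathcal G=\sum_{\alpha'}\frac{i}{k_{\alpha'}}e^{ik_{\alpha'}|Z-Z'|}|\chi_{\alpha'}\rangle\langle\chi_{\alpha'}|,\qquad k_{\alpha'}=\sqrt{2(e-\nu n_{\alpha'})},$$

with $k_{\alpha'}$ positive or positive imaginary. The operator $v^{1/2}\mathcal Gv^{1/2}$ is compact, since each term is Hilbert–Schmidt and the tail of the sum tends to zero in norm.

A solution of $\psi=-\mathcal Gv\psi$ has no incoming flux and hence no outgoing flux. It therefore decays exponentially, and the virial identity gives $\|\partial_Z\psi\|^2=\langle\psi,Z(\partial_Zv)\psi\rangle\le0$. Thus $\psi=0$.

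By the Fredholm alternative, $\psi_c=e^{ipZ}\chi_\alpha-\mathcal Gv\psi_c$ has a unique solution, analytic in $v_0\geq0$. Flux conservation makes $S$ unitary. The form of $\mathcal G$ shows that

$$\psi_c=\sum_dA_d\,\omega_d+\psi_{\rm loc},\qquad\omega_d=\theta_d(Z)\,e^{ip_dZ}\chi_d(X).$$

Here $d$ runs over the incoming wave, with $A_d=1$, and the outgoing waves, with $A_d=S_{dc}|p/p_d|^{1/2}$. Each $\theta_d$ is a smooth step selecting the appropriate half-line. The transverse norms of $\psi_{\rm loc}$ and of $E_d=(e-\tilde H)\omega_d$ are bounded and decay exponentially in $|Z|$.

**Lemma 4.** *If $F\in\mathcal F$ is a finite sum of products of Schwartz functions, then*

$$e^{-2i\tau H}\Psi'_F(-\tau)=\Psi'_{\mathcal S^{\otimes N}F}(\tau)+O(b^{-1/4}).$$

*Proof.* For one atom with profile $|c\rangle f$, put $f_*(x)=f(-px)$ and

$$\varphi=b\,e^{-ib^2et}\Big[\sum_dA_d\,\omega_d(b\mathbf r)\,f_*(bt-z/p_d)+\psi_{\rm loc}(b\mathbf r)\,f_*(bt)\Big].$$

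The one-atom Hamiltonian is $b^2\tilde H+z^2/2$. We use $\sum_dA_dE_d+(e-\tilde H)\psi_{\rm loc}=0$ and find that $(i\partial_t-b^2\tilde H)\varphi$ equals $be^{-ib^2et}$ times

$$\sum_dA_d\Big[b^2E_d\,\big(f_*-f_*(bt)\big)-\frac b{p_d}\theta_d'\,e^{ip_dZ}\chi_d\,f_*'+\frac{\omega_d\,f_*''}{2p_d^2}\Big]+ib\,\psi_{\rm loc}\,f_*'(bt).$$

Omitted arguments of $f_*$ are $bt-z/p_d$. The difference in the first term is at most $C|Z|/b$. Also, $\|b\psi(b\mathbf r)\|=b^{-1/2}\|\psi\|$ for any square-integrable $\psi$. The residual therefore has norm $O(b^{1/2})$. So does the trap term, since $\|z^2\varphi\|\le C(1+b\tau)^2$.

For $N$ atoms we take the product of these functions. Their longitudinal densities are bounded uniformly in $b$. Hence each interaction term, applied to the product, has squared norm at most $Cb^2\int e^{-2b^2y^2/a^2}dy=O(b)$. The total residual is $O(b^{1/2})$, and its integral over $|t|\le\tau$ is $O(b^{-1/4})$.

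At $t=-\tau$, only the incoming packet $f(z-bpt)$ survives, up to errors smaller than any power of $1/b$. At $t=\tau$, only the outgoing packets $S_{dc}(D_{p_d/p}f)(z-bp_dt)$ survive. These agree with $I_te^{-itK_0}$ applied to $F$ and to $\mathcal S^{\otimes N}F$, respectively. The error, from expanding $\sin t$, $\cos t$ and $e^{-ith}$, is $O(b^2\tau^3+\tau)=O(b^{-1/4})$. By (A1), restoring the interaction costs $O(\tau^{1/2})$. ∎

## APPENDIX D: PROOF OF THE THEOREM

*One passage.* Let $G\in\mathcal F$ be an eigenvector of $\hat n$, which suffices by linearity. Then $F=e^{-i\pi K/2}QG$ depends on $b$ only through a phase. The maps $I_t$ are uniformly bounded, so by density we may take $F$ as in Lemma 4. Using $I=I_{-\pi/2}Q$ and then Lemmas 2, 3, 4, 3 and 2, we obtain, up to $o(1)$ at each step,

$$\begin{aligned}e^{-i\pi H}IG&\simeq e^{-i\pi H}\Psi'_F(-\pi/2)\simeq e^{-i(\pi/2+\tau)H}\Psi'_F(-\tau)\\&\simeq e^{-i(\pi/2-\tau)H}\Psi'_{\mathcal S^{\otimes N}F}(\tau)\simeq\Psi'_{\mathcal S^{\otimes N}F}(\pi/2)\simeq I\,\mathcal UG.\end{aligned}$$

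Each $\mathcal U^kF_0$ is a finite sum of $b$-independent vectors multiplied by phases. The estimate can therefore be iterated $k$ times.

*Initial state.* Let $P$ project all atoms onto $\chi_0$, and let $W$ now denote the total interaction. Since $W\ge0$, the Cauchy–Schwarz inequality gives

$$W\ge(1-b^{-1/2})PWP-b^{1/2}\|W\|(1-P).$$

Because $b^{1/2}\|W\|=O(b^{3/2})\ll\eta$, for large $b$ we have

$$H'\ge P\Big[\sum_ih_i+(1-b^{-1/2})W\Big]P+\frac\eta2(1-P).$$

By (A4), $PWP$ converges in form sense to $g\sum_{i<j}\delta(z_i-z_j)$. The trial state $\chi_0^{\otimes N}\Phi_0$ gives the matching upper bound on the energy. Thus the ground state has vanishing weight outside the range of $P$, and its projection is a minimizing sequence for the contact Hamiltonian. That Hamiltonian has a simple, isolated lowest eigenvalue. Hence $\|\Psi(0)-IF_0\|\to0$ for a suitable phase, which proves (5).

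*Rate for $w_0=0$.* Here $\Psi(0)=IF_0$, and Lemma 2 is an identity. The error in Lemma 3 is smaller than any power of $1/b$, since the free packets have Schwartz tails. At the collisions, all profiles lie in one fixed finite-dimensional space of dilated Gaussians (Sec. IV). Each passage therefore adds at most $Cb^{-1/4}$. ∎
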